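\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tp}{^{\intercal}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\MMSE}{MMSE}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Symmetric low-rank matrix estimation at every signal strength\\ under a second moment assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a symmetric matrix of fixed rank in Gaussian noise, when the rows of its factor are i.i.d.\ with a finite second moment. Lelarge and Miolane found the limit of the minimum mean square error (MMSE) outside a countable set of signal strengths. We prove an asymptotic formula that holds at every signal strength and in every rank, with no further assumption on the prior. The formula shows that at the exceptional points the MMSE may have no limit. A finite fourth moment guarantees a limit, and no weaker moment condition does. In rank one, the MMSE converges at an exceptional point if and only if the random walk formed by the centered squares of the signal satisfies Spitzer's condition.
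\end{abstract}

\section{Introduction}

Recovering a matrix of small rank from noisy entries is the common core of PCA, sparse PCA and community detection. We work with the Gaussian version of this problem. The rows $X_1,\dots,X_n\in\R^k$ of a matrix $X$ are drawn independently from a prior $P_0$, and one observes
\begin{equation}\label{eq:model}
Y_{i,j}=\sqrt{\frac{\lambda}{n}}\,X_i\cdot X_j+Z_{i,j},\qquad 1\le i<j\le n,
\end{equation}
where the $Z_{i,j}$ are independent standard Gaussian variables. The rank $k$ is fixed and $n\to\infty$. For every prior with a finite second moment, Lelarge and Miolane \cite{LM} proved that the mutual information per row converges to the replica-symmetric formula. Differentiating in $\lambda$, they obtained the limit of the MMSE outside a countable set. The points left out are the first-order phase transitions. The information-theoretic threshold of a sufficiently sparse Rademacher prior is one of them. In this paper we determine the behavior of the MMSE at all points, for the same class of priors.

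The rank-one formula was also proved in \cite{BDM}, under additional assumptions. It has since received other proofs \cite{BM,EK} and has been extended to general tensor products \cite{Reeves,CMX} and to slowly growing rank \cite{Reeves,BKR}. Finer results are known at regular points. For bounded priors in rank one, El Alaoui, Krzakala and Jordan \cite{EKJ} computed the $O(1)$ correction to the free energy at points where its limit is twice differentiable (for asymmetric priors, or below the threshold). Chen and Issa \cite{CI} proved overlap concentration for bounded signals at points of differentiability. To our knowledge, the statements on the MMSE in this literature all exclude first-order transitions.

At such a transition several phases have the same free energy to leading order. In the physics of disordered systems one expects the fluctuations of the disorder to choose between them, usually with Gaussian weights; see \cite{IK} for mean-field models with random fields. This would suggest that the MMSE always has a limit. We show that it need not. With only a second moment, the fluctuations of $X\tp X$ can exceed those of the noise, and they need not have a limit law. In higher rank they can do so in some directions and not in others. Our formula covers all these cases by keeping the empirical distribution of the signal inside the potential.

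The results are stated in Section~\ref{sec:main}. Section~\ref{sec:second} deduces them from a second-order version of the replica-symmetric formula, which is proved in Section~\ref{sec:proof}.

\section{Main results}\label{sec:main}

We write $A\cdot B=\Tr(A\tp B)$ and $\|A\|^2=A\cdot A$, and $S_k^+$ is the cone of positive semidefinite $k\times k$ matrices. Throughout, $X_0\sim P_0$ has a finite second moment, $\rho=\E[X_0X_0\tp]\ne0$, and $\rho_n=X\tp X/n$. Let
\[
\MMSE_n(\lambda)=\frac{2}{n(n-1)}\sum_{i<j}\E\big(X_i\cdot X_j-\E[X_i\cdot X_j\mid Y]\big)^2 .
\]
For $h\in S_k^+$ and $x\in\R^k$, with $Z_0$ a standard Gaussian vector, define
\[
\bar\ell_h(x)=\E\log\int dP_0(y)\exp\Big(y\cdot h^{1/2}Z_0+y\cdot hx-\tfrac12\,y\cdot hy\Big),\qquad \psi(h)=\E\,\bar\ell_h(X_0).
\]
The replica-symmetric potential is $\cF(\lambda,q)=\psi(\lambda q)-\lambda\|q\|^2/4$. We fix $\lambda>0$, and denote by $\phi$ the maximum of $\cF(\lambda,\cdot)$ on $S_k^+$ and by $M$ the compact set of its maximizers. The result of \cite{LM} is that $\frac1nI(X;Y)\to\lambda\|\rho\|^2/4-\phi$ and that, for all but countably many $\lambda$, the elements of $M$ have a common norm $q^*$ and $\MMSE_n(\lambda)\to\|\rho\|^2-(q^*)^2$.

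\subsection{Rank-one matrix estimation}

Let $k=1$, $q_-=\min M$ and $q_+=\max M$. Put
\[
S_n=\sum_{i=1}^n(X_i^2-\rho),\qquad w_n=\PP(S_n>0).
\]
The convergence of $(w_n)$ is known as Spitzer's condition (see \cite{Doney}).

\begin{theorem}\label{th:one}
Let $\lambda>0$ be arbitrary. If $\E X_0^4=\infty$, then
\[
\MMSE_n(\lambda)=\rho^2-w_n\,q_+^2-(1-w_n)\,q_-^2+o(1).
\]
For every prior with a finite second moment, $\MMSE_n(\lambda)$ converges if and only if $q_-=q_+$ or $(w_n)$ converges.
\end{theorem}

Suppose for instance that $\PP(|X_0|>u)\sim cu^{-\beta}$ with $2<\beta<4$. Then $S_n$, suitably normalized, tends to a centered stable variable of index $\beta/2$ with only positive jumps. Such a variable is positive with probability $1-2/\beta$ \cite{Zol}, so
\[
\MMSE_n(\lambda)\longrightarrow\rho^2-\Big(1-\frac2\beta\Big)q_+^2-\frac2\beta\,q_-^2 .
\]
The next result shows that the exceptional set of \cite{LM} cannot be removed under any moment condition weaker than the fourth.

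\begin{theorem}\label{th:osc}
Let $\omega:\R_+\to[1,\infty)$ be measurable and tend to infinity. There are a symmetric prior with $\E[X_0^2+X_0^4/\omega(|X_0|)]<\infty$ and a value $\lambda>0$ such that $q_-<q_+$ and, for every $w\in[0,1-1/e]$, the number $\rho^2-wq_+^2-(1-w)q_-^2$ is a limit point of $\MMSE_n(\lambda)$.
\end{theorem}

\subsection{Effective Gaussian channels}

We return to general $k$. To each $q\in M$ corresponds the channel $u=\lambda qX_0+\sqrt\lambda\,g$, where $g$ is centered Gaussian with covariance $q$ and independent of $X_0$. Write $\eta_q(u)=\E[X_0\mid u]$. For $q,q'\in M$, run both channels on the same $X_0$, with jointly Gaussian noises of cross-covariance $c=\E[gg'^{\intercal}]$. The possible values of $c$ form a compact convex set $\mathcal C(q,q')$ containing $0$. Define
\[
T_{q,q'}(c)=\E\big[\eta_q(u)\,\eta_{q'}(u')\tp\big].
\]

\begin{proposition}\label{prop:G}
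\begin{enumerate}
\item[(i)] Every $q\in M$ satisfies $q=\E[\eta_q\eta_q\tp]\preceq\rho$. The map $T_{q,q'}$ sends $\mathcal C(q,q')$ into itself and is $1$-Lipschitz. Hence for $0\le\theta<1$ the equation $c=T_{q,q'}(\theta c)$ has a unique solution $c_\theta(q,q')$.
\item[(ii)] There is a centered Gaussian process $G$ on $M$, with continuous paths, such that
\[
\E[G(q)G(q')]=\frac\lambda2\int_0^1\|c_\theta(q,q')\|^2\,d\theta .
\]
It can be written $G(q)=G'(q)+\kappa\|q\|^2\zeta$, where $\kappa=\sqrt{\lambda/2}/\|\rho\|$ and $\zeta$ is a standard Gaussian variable independent of $G'$.
\end{enumerate}
\end{proposition}

The process $G$ describes how the noise moves the free energies of the different phases. We take it independent of $X$.

\subsection{Finite-rank matrix estimation}

Let $K=1+\Tr\rho$ and $\cK=\{q\in S_k^+:\|q\|\le K\}$. Let $\pi:\cK\to M$ be a Borel map that sends each point to a nearest point of $M$. For $\lambda'>0$ we introduce the random potentials
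\[
\cF_n(\lambda',q)=\frac1n\sum_{i=1}^n\bar\ell_{\lambda'q}(X_i)-\frac{\lambda'}4\|q\|^2,
\qquad
\cV_n(\lambda',q)=n\cF_n(\lambda',q)+\sqrt n\,G(\pi q).
\]
Thus $\cF_n$ is the potential $\cF$ with the planted variable averaged over the empirical distribution of the signal. Our most general result reduces the MMSE to an optimization in fixed dimension.

\begin{theorem}\label{th:main}
Let $P_0$ be any law on $\R^k$ with a finite second moment, let $\lambda>0$ and let $\lambda_n\to\lambda$. Let $\hat q_n\in\cK$ be any random matrix such that $\cV_n(\lambda_n,\hat q_n)\ge\sup_{\cK}\cV_n(\lambda_n,\cdot)-1$. Then
\[
\MMSE_n(\lambda_n)=\|\rho\|^2-\E\|\hat q_n\|^2+o(1).
\]
\end{theorem}

The distance from $\hat q_n$ to $M$ tends to $0$, so outside the exceptional set this is the formula of \cite{LM}. No assumption is made on the size of $M$ or on the degeneracy of the maxima. When the fluctuations of $\rho_n$ have a limit law, one also gets the shape of the transition.

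\begin{corollary}\label{cor:window}
Let $\tau\in\R$ and $\lambda_n=\lambda+\tau b_n/n$. In each of the following cases, $\MMSE_n(\lambda_n)\to\|\rho\|^2-\E\|\hat q\|^2$.
\begin{enumerate}
\item[(a)] $\sqrt n\ll b_n\ll n$, the matrix $n(\rho_n-\rho)/b_n$ converges in law to some $\mathcal S$, and $q\mapsto 2\lambda\,q\cdot\mathcal S+\tau\|q\|^2$ has almost surely a unique maximizer $\hat q$ on $M$.
\item[(b)] $\E\|X_0\|^4<\infty$, $b_n=\sqrt n$, and $\hat q$ is any maximizer on $M$ of $B(q)+G(q)+\tau\|q\|^2/4$. Here $B$ is the continuous centered Gaussian process with covariance $\Cov(\bar\ell_{\lambda q}(X_0),\bar\ell_{\lambda q'}(X_0))$, independent of $G$.
\end{enumerate}
\end{corollary}

For $k\ge2$ we do not have a criterion for convergence as simple as the one in Theorem~\ref{th:one}.

\subsection{Proof techniques}

We compute the free energy with an error $o(\sqrt n)$ and then differentiate it on the scale $n^{-1/2}$. The lower bound is Guerra's interpolation \cite{Guerra} in the form of \cite{KXZ}. The upper bound follows El Alaoui and Krzakala \cite{EK} in fixing the overlap with the signal before interpolating, and it uses the auxiliary Gaussian field of \cite{ASS}. The Gaussian fluctuations come from the covariance identity and a fixed point equation for systems with correlated noises, as in the work of Chen, Dey and Panchenko \cite{CDP} on spin glasses.

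Heavy tails raise two difficulties. First, the overlap may be too far from $M$ for an interpolation with fixed parameters to be accurate. We choose the parameters as functions of $X$ and reveal this choice to the statistician, which costs $O(\log n)$ nats and preserves the Nishimori identity. The cavity computation must then be done for priors that are only exchangeable. Second, the diagonal entries can carry more than $\sqrt n$ nats on their own. We show that they add only $O(n^{2/5}\log n)$ to the other entries.

\section{The second-order Replica-Symmetric formula}\label{sec:second}

\subsection{Main result}

For $a\in\R^{2k\times k}$, $x\in\R^k$ and $z\in\R^{2k}$, put
\[
\ell_a(x,z)=\log\int dP_0(y)\exp\big(ay\cdot(ax+z)-\tfrac12\|ay\|^2\big).
\]
Its average over a standard Gaussian $z$ is $\bar\ell_{a\tp a}(x)$. Let $\mathcal A$ be a closed ball centered at $0$ that contains every $a$ with $\|a\tp a\|\le4\lambda K$.

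\begin{lemma}\label{lem:holder}
There are $\alpha\in(0,1]$ and a function $V$ with $\E V(X_0,z)^2<\infty$ such that $a\mapsto\ell_a(x,z)-\frac12\|ax\|^2$ is $\alpha$-H\"older on $\mathcal A$ with constant $V(x,z)$.
\end{lemma}

\begin{proof}
The function equals $z\cdot ax+\frac12\|z\|^2+\log D_a$, where $D_a=\int e^{-\|a(x-y)+z\|^2/2}dP_0(y)$. The first term has Lipschitz constant $\|z\|\|x\|$. Let $m(x)$ be the $P_0$-mass of the closed unit ball around $x$, and $W=1-\log m(x)+(C+\|z\|)^2/2$. Then $e^{-W}\le D_a\le1$ and $|D_a-D_{a'}|\le\|a-a'\|(\|x\|+C)$. Therefore
\[
|\log D_a-\log D_{a'}|\le\min\big\{W,\ \|a-a'\|(\|x\|+C)e^W\big\}\le\|a-a'\|^\alpha\,W(\|x\|+C)^\alpha e^{\alpha W}.
\]
Cut $\R^k$ into cubes $Q$ of diameter $1$. Then $\E\,m(X_0)^{-c}\le\sum_QP_0(Q)^{1-c}$, which is finite for small $c>0$ by H\"older's inequality and the second moment assumption. So $W$ has an exponential moment, and a small $\alpha$ will do.
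\end{proof}

We use the following case of the bracketing central limit theorem \cite[Sections 2.5.2, 2.7.4, 2.14]{vdVW}. If $f_0=0$ and $a\mapsto f_a$ is H\"older on $\mathcal A$ with a square integrable constant, then the centered sums of $n$ i.i.d.\ copies of $f_a$, divided by $\sqrt n$, converge in law in $C(\mathcal A)$ to a Gaussian process, and their supremum norms are bounded in $L^2$. By Lemma~\ref{lem:holder} this applies to
\[
\Xi_n(a)=\frac1{\sqrt n}\sum_{i=1}^n\big(\ell_a(X_i,z_i)-\bar\ell_{a\tp a}(X_i)\big),
\]
where the $z_i$ are independent standard Gaussian vectors. It also applies to $\bar\ell_{a\tp a}(x)-\frac12\|ax\|^2$, which gives, uniformly over $\|q\|\le2K$,
\begin{equation}\label{eq:expand}
n\cF_n(\lambda,q)=n\cF(\lambda,q)+\frac{\lambda n}{2}\,q\cdot(\rho_n-\rho)+O_{\PP}(\sqrt n).
\end{equation}

Let $P_X$ be the empirical distribution of the rows of $X$, and let $W_2$ be the quadratic Wasserstein distance. Choose $\epsilon_n\to0$ so slowly that the event
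\[
\Omega_n=\Big\{W_2(P_X,P_0)\le\epsilon_n,\quad\frac1n\sum_i\E_zV(X_i,z)\le1+\E V\Big\}
\]
has probability tending to $1$. The function $\bar\ell_h(x)$ is jointly continuous and is $O(1+\|x\|^2)$ for bounded $h$. Hence $\frac1n\sum_i\bar\ell_h(X_i)\to\psi(h)$, locally uniformly in $h$, whenever $W_2(P_X,P_0)\to0$. In particular $\cF_n(\lambda_n,\cdot)\to\cF(\lambda,\cdot)$ uniformly on $\cK$ and on $\Omega_n$. We write $\E_\Omega$, $I_\Omega$ and $\MMSE_\Omega$ for the expectation, the mutual information and the MMSE in the model \eqref{eq:model} when the law of $X$ is conditioned on $\Omega_n$.

\begin{theorem}[Second-order formula]\label{th:second}
For every sequence $\lambda_n\to\lambda$,
\[
I_\Omega(\lambda_n)=\E_\Omega\Big[\frac{n\lambda_n}{4}\|\rho_n\|^2-\sup_{q\in\cK}\cV_n(\lambda_n,q)\Big]+o(\sqrt n).
\]
\end{theorem}

\subsection{Consequences of the formula}

We will use the identity
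\begin{equation}\label{eq:scale}
\cF_n(\lambda'',q)=\cF_n(\lambda',q')+\frac{\lambda'(\lambda''-\lambda')}{4\lambda''}\|q'\|^2,\qquad q'=\frac{\lambda''}{\lambda'}\,q .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let
\[
v_n(\tau)=\E_\Omega\sup_{q\in\cK}\Big\{n^{-1/2}\cV_n(\lambda_n,q)+\frac\tau4\|\pi q\|^2\Big\}.
\]
By Proposition~\ref{prop:G}(ii), $v_n(\tau)$ is the average of a uniformly Lipschitz function at the point $\tau/4+\kappa\zeta$. So $|v_n''|\le C$.

On $\Omega_n$, near-maximizers of these potentials approach $M$, which lies in $\{\|q\|<K\}$. Thus \eqref{eq:scale}, the continuity of $G$ and dominated convergence give, for fixed $\tau$,
\[
n^{-1/2}\,\E_\Omega\sup_\cK\cV_n(\lambda_n+\tau/\sqrt n,\cdot)=v_n(\tau)+o(1).
\]
Theorem~\ref{th:second} then yields
\[
n^{-1/2}\big(I_\Omega(\lambda_n+\tau/\sqrt n)-I_\Omega(\lambda_n)\big)=\tau\big(\|\rho\|^2/4-v_n'(0)\big)+O(\tau^2)+o(1).
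\]
The function $I_\Omega$ is concave with derivative $\frac{n-1}4\MMSE_\Omega$ \cite{GSV}. Using both signs of $\tau$ and letting $\tau\to0$, we get $\MMSE_\Omega(\lambda_n)=\|\rho\|^2-4v_n'(0)+o(1)$. Evaluating the supremum at $\hat q_n$ shows that $v_n(\tau)-v_n(0)\ge\frac\tau4\E\|\hat q_n\|^2-o(1)$ for both signs of $\tau$. Hence $4v_n'(0)=\E\|\hat q_n\|^2+o(1)$.

It remains to remove the conditioning. Clearly $\PP(\Omega_n)\MMSE_\Omega\le\MMSE_n$. Conversely, let $\xi=X_1\cdot X_2\in L^2$, and truncate at $\pm b$ the estimator of $\xi$ that is optimal on $\Omega_n$. This gives
\[
\MMSE_n^{1/2}\le\MMSE_\Omega^{1/2}+\|\xi\,1_{|\xi|>b}\|_{L^2}+\|(|\xi|+b)1_{\Omega_n^c}\|_{L^2}.
\]
Let $n\to\infty$, then $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
By \eqref{eq:scale}, with $q'=\lambda_nq/\lambda$,
\[
\frac{\cV_n(\lambda_n,q)-n\phi}{b_n}=\frac n{b_n}\big(\cF(\lambda,q')-\phi\big)+\frac n{b_n}(\cF_n-\cF)(\lambda,q')+\frac{\tau\lambda}{4\lambda_n}\|q'\|^2+\frac{\sqrt n}{b_n}G(\pi q).
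\]
The first term is nonpositive, vanishes for $q'\in M$ and tends to $-\infty$ away from $M$. The second converges in law, in the uniform norm, to $\frac\lambda2q'\cdot\mathcal S$ in case (a), by \eqref{eq:expand}. It converges to $B$ in case (b), by the bracketing theorem. So every joint limit point of $\hat q_n$ maximizes the stated function on $M$. In case (b) all maximizers have almost surely the same norm, because the convex function $y\mapsto\max_{q\in M}\{B(q)+G'(q)+y\|q\|^2\}$ is almost surely differentiable at $\tau/4+\kappa\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
If $\E X_0^4<\infty$, then $(w_n)$ converges, and so does the MMSE by Corollary~\ref{cor:window}(b). Suppose that $\E X_0^4=\infty$. Esseen's inequality \cite{Esseen} states that
\[
\PP(|S_n|\le b)\le C\big(n\,\E\min\{(X_1^2-X_2^2)^2/b^2,\,1\}\big)^{-1/2}.
\]
Taking for $b$ any multiple of $\sqrt n$, we see that $|S_n|/\sqrt n\to\infty$ in probability. By \eqref{eq:expand},
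\[
\cV_n(\lambda,q)=n\cF(\lambda,q)+\tfrac\lambda2\,qS_n+O_\PP(\sqrt n).
\]
On $\{S_n>0\}$, comparing $\hat q_n$ with $q_+$ gives $(q_+-\hat q_n)S_n\le O_\PP(\sqrt n)$. Since $\hat q_n$ approaches $M$, it follows that $\hat q_n=q_++o_\PP(1)$ on this event. In the same way $\hat q_n=q_-+o_\PP(1)$ on $\{S_n<0\}$. Theorem~\ref{th:main} concludes.
\end{proof}

\subsection{Priors for which the MMSE oscillates}

\begin{proof}[Proof of Theorem~\ref{th:osc}]
We first produce a transition. The function $u\mapsto\psi(\sqrt u)$ is continuous, nondecreasing, unbounded, and $o(u)$ at infinity. If it is not concave, its least concave majorant touches it at the two ends of a segment of positive slope, say $1/(4\lambda)$. For this $\lambda$ we have $q_-<q_+$. Since $\psi(0)=0$, it is enough to find $\gamma<1$ with $\psi(\gamma)/\gamma^2<\psi(1)$.

Recall that $\psi(\gamma)=\gamma\rho/2-I(X_0;\sqrt\gamma X_0+Z_0)$. Let $P_1=0.98\,\delta_0+0.01\,\delta_{\sqrt{50}}+0.01\,\delta_{-\sqrt{50}}$. This law is centered, has variance $1$ and has entropy less than $1/4$. So for $P_1$ we have $\psi(1)>1/4$, while $\psi(\gamma)/\gamma^2\to1/4$ as $\gamma\to0$. Let $P_2$ be any law with a finite second moment, and $P_0=(1-\delta)P_1+\delta P_2$. The scalar mutual information of $P_0$ differs from the corresponding mixture of informations by at most the binary entropy of $\delta$. Hence the strict inequality persists for small $\delta$, and $P_0$ has a transition.

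Now choose $v_j$ with $v_1>50$, $v_{j+1}\ge2^{3j}v_j$ and $\omega(\sqrt{v_j})\ge2^{j^2+j}$. Let $P_2$ be the symmetric law that gives to $\{\pm\sqrt{v_j}\}$ a mass proportional to $2^{j^2}/v_j^2$. The moment conditions hold. Write $\pi_j=\PP(X_0^2=v_j)$, fix $\vartheta\in(0,1)$ and let $n=\lfloor\vartheta/\pi_j\rfloor$. Split $S_n/v_j$ into the centered contributions of the values of $X_i^2$ below, equal to and above $v_j$. The first has variance $O\big(2^{-j^2}(1+\sum_{i<j}2^{i^2})\big)\to0$. The third has $L^1$ norm $O\big(\sum_{i>j}\pi_iv_i/(\pi_jv_j)\big)\to0$. So $S_n/v_j$ converges in law to $\mathrm{Poisson}(\vartheta)-\vartheta$, and $w_n\to1-e^{-\vartheta}$ along this sequence. As $\E X_0^4=\infty$, Theorem~\ref{th:one} applies.
\end{proof}

\section{Proof of the second-order formula (Theorem~\ref{th:second})}\label{sec:proof}

This section also proves Proposition~\ref{prop:G}. We consider general priors $\mu$ for the matrix $X$, always supported on $\{x\in\R^{n\times k}:\|x\|^2\le Kn\}$. Let $Z\in\R^{n\times n}$ and $z\in\R^{n\times k}$ have independent standard Gaussian entries. For $t\ge0$ and $h\in S_k^+$ we observe
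\begin{equation}\label{eq:enriched}
\sqrt{\frac t{2n}}\,XX\tp+Z\qquad\text{and}\qquad Xh^{1/2}+z .
\end{equation}
The first observation is equivalent to \eqref{eq:model} at strength $t$, together with the diagonal. The Hamiltonians are
\[
H_t(x)=\sqrt{\frac t{2n}}\,Z\cdot xx\tp+\frac t{2n}\|x\tp X\|^2-\frac t{4n}\|x\tp x\|^2,
\qquad
L_h(x)=xh^{1/2}\cdot(Xh^{1/2}+z)-\frac12\|xh^{1/2}\|^2 .
\]
Then $\Phi(t,h)=\log\int e^{H_t+L_h}d\mu$ is the log-likelihood ratio of \eqref{eq:enriched} against pure noise. We denote the posterior average by $\la\cdot\ra_{t,h}$, and put $R=x\tp X/n$ and $R_{12}=x_1\tp x_2/n$ for replicas $x,x_1,x_2$. By the Nishimori identity, $R$ and $R_{12}$ have the same law under $\E\la\cdot\ra$. Gaussian integration by parts gives
\[
\partial_t\E\Phi=\frac n4\,\E\la\|R\|^2\ra,\qquad\nabla_h\E\Phi=\frac n2\,\E\la R\ra .
\]
These are second moments of posterior means, so $\E\Phi$ is convex in $t$ and along rays in $h$. We also use Gibbs' inequality: replacing $\mu$ by another probability measure inside $\Phi$ can only decrease $\E\Phi$. In particular,
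\begin{equation}\label{eq:gibbs}
\E\Phi(0,h)\ge\E\sum_i\bar\ell_h(X_i).
\end{equation}

\subsection{Interpolation bounds}

\begin{lemma}\label{lem:interp}
Fix $X$. Let $\nu$ be a finite nonzero measure on a set of configurations, each of which carries a bounded matrix $x\in\R^{n\times k}$ and a label $p\in S_k^+$ from a finite set. Then
\[
\E\log\int e^{H_t(x)}d\nu\le\E\log\int e^{L_{tp}(x)-nt\|p\|^2/4}d\nu+\frac n2\int_0^t\E\la\|R-p\|^2\ra_u\,du .
\]
Here $\la\cdot\ra_u$ is the Gibbs average for the Hamiltonian
$H_u(x)+L_{(t-u)p}(x)-\frac{n(t-u)}4\|p\|^2+\sqrt{nu/2}\;g\cdot p$,
and $g$ is an independent standard Gaussian $k\times k$ matrix.
\end{lemma}

\begin{proof}
The mean of this Hamiltonian has $u$-derivative $\frac n2\|R-p\|^2-\frac n4\|x\tp x/n-p\|^2$. Its covariance between two configurations has $u$-derivative $\frac n2\|R_{12}-p_1^{1/2}p_2^{1/2}\|^2$. After Gaussian integration by parts the self-overlap terms cancel, and the expected log-partition function has derivative
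\[
\frac n4\,\E\big\la2\|R-p\|^2-\|R_{12}-p_1^{1/2}p_2^{1/2}\|^2\big\ra_u .
\]
Drop the negative term and integrate. At $u=t$, removing $g$ decreases the expectation, by Jensen's inequality.
\end{proof}

For a constant label $p$, the same computation and the Nishimori identity give Guerra's sum rule:
\begin{equation}\label{eq:guerra}
\E\Phi(t,h)=\E\Phi(0,h+tp)-\frac{nt}4\|p\|^2+\frac n4\int_0^t\E\la\|R-p\|^2\ra_{u,\,h+(t-u)p}\,du .
\end{equation}
The resulting lower bound also holds conditionally on the signal.

\begin{lemma}\label{lem:lower}
For every prior $\mu$, every $s>0$ and every $p\in S_k^+$,
\[
\E\Big(\E\big[\Phi(0,sp)-\Phi(s,0)\mid X\big]-\frac{ns}4\|p\|^2\Big)_+\le1 .
\]
\end{lemma}

\begin{proof}
Let $A$ be the set of $X$ where the bracket is positive, and suppose $\mu(A)>0$. Let $\E_A$ and $\Phi_A$ refer to the prior $\mu(\cdot\mid A)$. We have $\Phi\ge\Phi_A+\log\mu(A)$, and $\E_A\Phi(0,sp)\le\E_A\Phi_A(0,sp)$ by Gibbs' inequality. With \eqref{eq:guerra} for $\mu(\cdot\mid A)$, this bounds the left side by $-\mu(A)\log\mu(A)\le1$.
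\end{proof}

For upper bounds, let $\cN$ be an $n^{-2/\alpha}$-net of $\cK$ and $\mathcal U$ an $n^{-1}$-net of the orthogonal group, both of polynomial size. By the polar decomposition of $R$ we can choose, given $X$, measurable maps $U(x)\in\mathcal U$ and $p(x)\in\cN$ such that
\begin{equation}\label{eq:polar}
\|(xU(x))\tp X/n-p(x)\|\le C/n .
\end{equation}
Note that $H_t(xU)=H_t(x)$. Let $L'$ be a copy of $L$ with an independent noise $z'$, and define
\[
\Psi^U(p)=\log\int e^{L_{tp}(xU)+L'_h(x)}d\mu(x),\qquad\Psi(p)=\Psi^{\mathrm{Id}}(p).
\]
Each $e^{\Psi^U(p)}$ is the density, with respect to pure noise, of some law for the two linear observations. Their true density is $e^{\Psi(p)}$. So $\E e^{\Psi^U(p)-\Psi(p)}=1$, and therefore
\begin{equation}\label{eq:rot}
\E\max_{p\in\cN,\,U\in\mathcal U}\big(\Psi^U(p)-\Psi(p)\big)_+=O(\log n).
\end{equation}
Apply Lemma~\ref{lem:interp} with the measure $e^{L'_h}d\mu$, the matrix $xU(x)$ and the label $p(x)$. By \eqref{eq:polar} and \eqref{eq:rot},
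\begin{equation}\label{eq:upper}
\E[\Phi(t,h)\mid X]\le\E\Big[\max_{p\in\cN}\Big\{\Psi(p)-\frac{nt}4\|p\|^2\Big\}\,\Big|\,X\Big]+\chi,\qquad\chi\ge0,\quad\E\chi=O(\log n).
\end{equation}
Finally, let $a(h_1,h_2)\in\R^{2k\times k}$ be the matrix obtained by stacking $h_1^{1/2}$ on $h_2^{1/2}$. If $\mu\le\Delta P_0^{\otimes n}$, then
\begin{equation}\label{eq:density}
\Psi(p)\le\sum_i\bar\ell_{tp+h}(X_i)+\sqrt n\,\Xi_n(a(tp,h))+\log\Delta .
\end{equation}

\subsection{Overlap concentration}

We recall some standard facts on Gaussian channels \cite{GSV,PP,RPD}. The function $\psi$ is convex and continuously differentiable on $S_k^+$, and $2\nabla\psi(h)$ is the second moment matrix of $\E[X_0\mid h^{1/2}X_0+Z_0]$. For $b\succeq0$ and $u>0$,
\begin{equation}\label{eq:hessian}
\frac{d^2}{du^2}\psi(h+ub)=\frac12\,\E\Tr(b\Sigma_ub\Sigma_u),
\end{equation}
where $\Sigma_u$ is the posterior covariance in the channel of strength $h+ub$. If $q\in M$, the optimality conditions say that $e=q-2\nabla\psi(\lambda q)$ satisfies $e\succeq0$ and $e\cdot q=0$. Since $e\preceq q$, this gives $\|e\|^2\le e\cdot q=0$. Thus
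\begin{equation}\label{eq:fixed}
q=2\nabla\psi(\lambda q)=\E[\eta_q\eta_q\tp]\preceq\rho .
\end{equation}

Call a sequence of priors $(\mu_n)$, indexed by an infinite set of integers, \emph{admissible} if
\begin{itemize}
\item the rows of $X$ are exchangeable under $\mu_n$;
\item $\mu_n\le e^{o(n)}P_0^{\otimes n}$;
\item $W_2(P_X,P_0)\to0$ uniformly on the support of $\mu_n$.
\end{itemize}
The last condition forces $\max_i\|X_i\|^2/n\to0$. So the laws of the first $n-1$ rows are admissible too.

\begin{lemma}\label{lem:overlap}
Let $(\mu_n)$ be admissible, $q\in M$ and $0<s<\lambda$.
\begin{enumerate}
\item[(i)] If $t_n\to\lambda-s$ and $p_n\to q$ in $S_k^+$, then $\E\la\|R-q\|^2\ra_{t_n,sp_n}\to0$.
\item[(ii)] For $0<\delta\le1/2$ we have $\limsup_n\E\la\|R\|^2\ra_{\lambda-s,\,s(q+\delta\mathrm{Id})}\le\|q\|^2+C\delta$, with $C$ independent of $s$ and $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
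We claim that for $0<\sigma<\lambda$ and $h\in S_k^+$,
\begin{equation}\label{eq:sandwich}
\phi+\frac{\|h\|^2-\|h-\sigma q\|^2}{4\sigma}-o(1)\le\frac1n\E\Phi(\lambda-\sigma,h)\le\phi+\frac{\|h\|^2}{4\sigma}+o(1).
\end{equation}
Put $t=\lambda-\sigma$. For the lower bound, use \eqref{eq:guerra} with $p=q$, then \eqref{eq:gibbs}, and bound $\psi(h+tq)$ below by its tangent at $\lambda q$, which is given by \eqref{eq:fixed}. For the upper bound, note that $\Psi(p)$ is $O(\sqrt n)$-Lipschitz in the noise. By Gaussian concentration, replacing it by $\E[\Psi(p)\mid X]$ in \eqref{eq:upper} costs $O(\sqrt{n\log n})$. By \eqref{eq:density}, this conditional mean is at most $n\psi(tp+h)+o(n)$. Finally
\[
\psi(tp+h)\le\phi+\frac{\|tp+h\|^2}{4\lambda}\le\phi+\frac t4\|p\|^2+\frac{\|h\|^2}{4\sigma}.
\]
This proves \eqref{eq:sandwich}, and it holds locally uniformly because the functions $\frac1n\E\Phi$ are uniformly Lipschitz.

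The two bounds are tangent at $(\sigma,h)=(s,sq)$. Convexity in $t$ and along rays then gives $\E\la\|R\|^2\ra\to\|q\|^2$ and $\E\la p_n\cdot R\ra\to\|q\|^2$, which is (i). For (ii), bound the $t$-derivative by the difference quotient between $\sigma=s$ and $\sigma=s(1-\delta)$. By \eqref{eq:sandwich}, the upper limit is at most $\|q+\delta\mathrm{Id}\|^2/(1-\delta)+k\delta$.
\end{proof}

In the setting of (i), let $m=\la x\ra$. Then, in $L^2$,
\begin{equation}\label{eq:means}
\frac{m\tp X}n\to q,\qquad\frac{m\tp m}n\to q,\qquad\frac1n\|\la xx\tp\ra-mm\tp\|\to0 .
\end{equation}
The last limit holds because $\|\la xx\tp\ra-mm\tp\|^2\le\|\la xx\tp\ra\|^2-\|mm\tp\|^2$, and both terms on the right are $n^2(\|q\|^2+o(1))$.

\subsection{The cavity computation}

\begin{proof}[Proof of Proposition~\ref{prop:G}(i)]
The first claim is \eqref{eq:fixed}, and it implies that $T_{q,q'}$ preserves $\mathcal C(q,q')$. Let $\Sigma$ and $\Sigma'$ be the posterior covariances in the two channels. For $b\succeq0$, maximality of $q$ gives
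\[
\psi(\lambda q+ub)\le\psi(\lambda q)+\frac u2\,q\cdot b+\frac{u^2}{4\lambda}\|b\|^2 .
\]
Let $u\downarrow0$. By \eqref{eq:hessian} and Fatou's lemma,
\begin{equation}\label{eq:stable}
\lambda\,\E\Tr(b\Sigma b\Sigma)\le\|b\|^2,
\end{equation}
and the same holds for $\Sigma'$. In particular both matrices are square integrable. They are the Jacobians of $\eta_q$ and $\eta_{q'}$, so Gaussian interpolation shows that the derivative of $T_{q,q'}$ along a segment with direction $e$ is $\lambda\E[\Sigma e\Sigma']$. This is a symmetric positive semidefinite operator applied to $e$. Write a singular value decomposition $e=O_1DO_2\tp$ and put $b_j=O_jDO_j\tp$. By the Cauchy--Schwarz inequality and \eqref{eq:stable},
\[
\lambda\,\E\Tr(e\tp\Sigma e\Sigma')\le\lambda\big(\E\Tr(b_1\Sigma b_1\Sigma)\big)^{1/2}\big(\E\Tr(b_2\Sigma'b_2\Sigma')\big)^{1/2}\le\|e\|^2 .
\]
So the operator has norm at most $1$.
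\end{proof}

\begin{lemma}\label{lem:cavity}
Let $(\mu_n)$ be admissible, $0<s<\lambda$, $t_n\to t=\lambda-s$, and $p_n^j\to q_j\in M$ for $j=1,2$. Consider two systems \eqref{eq:enriched} with the same signal and parameters $(t_n,sp_n^j)$. Suppose that their matrix noises have entrywise correlation $\theta\in[0,1]$ and that their linear noises are independent. Let $m_1,m_2$ be the posterior means. Then $r=m_1\tp m_2/n$ converges in probability to $c_{\theta t/\lambda}(q_1,q_2)$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the bounded matrix $r$ converges in law, say to $\hat c\in\mathcal C(q_1,q_2)$. Let $\tilde X$ consist of the first $n-1$ rows of $X$. Let $\tilde m_j$ be its posterior mean given those observations of system $j$ that do not involve row $n$. The limits \eqref{eq:means} hold for this smaller system as well. By Pythagoras' theorem, $\tilde m_j$ differs from the first $n-1$ rows of $m_j$ by $o(\sqrt n)$ in $L^2$. Hence $r-\tilde m_1\tp\tilde m_2/n\to0$.

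System $j$ observes $y_j=\sqrt{t_n/n}\,\tilde XX_n+w_j$, with $w_j$ standard Gaussian, and $y_j'=(sp_n^j)^{1/2}X_n+z_{j,n}$. Set
\[
u_j=\sqrt{t_n/n}\;\tilde m_j\tp y_j+(sp_n^j)^{1/2}y_j' .
\]
Given $X$ and the noise that does not involve row $n$, the pair $(u_1,u_2)$ is Gaussian. By \eqref{eq:means}, its means are $(\lambda q_j+o(1))X_n$, its covariances are $\lambda q_j+o(1)$, and its cross-covariance is $\theta t\,r+o(1)$. For bounded continuous $f$ and $\beta$, exchangeability gives $\E[f(X_n)\beta(r)]=\E[\beta(r)\int f\,dP_X]$. So $X_n$ is asymptotically independent of $r$, with law $P_0$. The variables $\|X_n\|^2$ are uniformly integrable for the same reason. Thus $(X_n,u_1,u_2)$ converges, jointly with $r$, to the pair of effective channels with cross-covariance $\theta t\hat c/\lambda$.

Let $m_{j,n}$ be the last row of $m_j$. If $f:\R^k\to\R^k$ is bounded and continuous, then $f(u_j)$ is an estimator of $X_n$ in system $j$, so
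\[
\E\|m_{j,n}-f(u_j)\|^2=\E\|X_n-f(u_j)\|^2-\E\|X_n-m_{j,n}\|^2 .
\]
The last term tends to $\Tr(\rho-q_j)$ by exchangeability and \eqref{eq:means}. By \eqref{eq:fixed}, this is also the optimal error in the effective channel. So the right side tends to $\E\|\eta_{q_j}(u)-f(u)\|^2$, which can be made arbitrarily small. Consequently
\[
\E[\hat c\,\beta(\hat c)]=\lim\E[r\,\beta(r)]=\lim\E[m_{1,n}m_{2,n}\tp\,\beta(r)]=\E\big[T_{q_1,q_2}(\theta t\hat c/\lambda)\,\beta(\hat c)\big].
\]
Hence $\hat c=T_{q_1,q_2}(\theta t\hat c/\lambda)$ almost surely. This equation has only one solution.
\end{proof}

\subsection{Fluctuations of the phases}

For $0<s<\lambda$, let $\Gamma_s(q,q')=\frac\lambda2\int_0^{1-s/\lambda}\|c_\theta(q,q')\|^2d\theta$.

\begin{lemma}\label{lem:clt}
Let $(\mu_n)$ be admissible, $t_n\to\lambda-s$, and $p_n^j\to q_j\in M$ for $j\le N$. Put
\[
\xi_j=n^{-1/2}\big(\E[\Phi(t_n,sp_n^j)\mid X,Z]-\E[\Phi(t_n,sp_n^j)\mid X]\big).
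\]
Then $\E[\xi_j\xi_l]\to\Gamma_s(q_j,q_l)$. Moreover, the expected Wasserstein distance $W_1$ between the law of $(\xi_j)_{j\le N}$ given $X$ and the centered Gaussian law with this covariance tends to $0$.
\end{lemma}

\begin{proof}
Let $Z^\theta=\theta Z+\sqrt{1-\theta^2}\,\tilde Z$, with $\tilde Z$ an independent copy of $Z$. We use the Gaussian covariance identity
\[
\Cov(f(Z),g(Z))=\int_0^1\E[\nabla f(Z)\cdot\nabla g(Z^\theta)]\,d\theta .
\]
The gradient $\nabla_Z\xi_j=n^{-1}\sqrt{t_n/2}\;\E[\la xx\tp\ra_{t_n,sp_n^j}\mid X,Z]$ is uniformly bounded. By \eqref{eq:means} and Lemma~\ref{lem:cavity}, with $t=\lambda-s$,
\[
\int_0^1\nabla\xi_j(Z)\cdot\nabla\xi_l(Z^\theta)\,d\theta\longrightarrow\frac t2\int_0^1\|c_{\theta t/\lambda}(q_j,q_l)\|^2d\theta=\Gamma_s(q_j,q_l)\qquad\text{in }L^1 .
\]
This gives the covariances. For $v\in\R^N$, the same identity shows that $\varphi(y)=\E[e^{iy\,v\cdot\xi}\mid X]$ satisfies $\varphi'(y)=-y\,(v\cdot\Gamma_sv)\,\varphi(y)+o_{L^1}(1)$, locally uniformly in $y$. So the conditional characteristic function converges in probability to the Gaussian one. The conditional second moments are uniformly bounded, which gives convergence in $W_1$.
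\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:G}(ii)]
Apply Lemma~\ref{lem:clt} to $P_0^{\otimes n}(\cdot\mid\Omega_n)$, with $t_n=t=\lambda-s$ and $p_n^j=q_j$. Add the variable $\xi_0=Z\cdot XX\tp/n$. Its variance tends to $\|\rho\|^2$. By integration by parts, $\E[\xi_0\xi_j]=\sqrt{t/2}\;\E\la\|R\|^2\ra_{t,sq_j}\to\sqrt{t/2}\,\|q_j\|^2$. Limits of covariance matrices are positive semidefinite. Letting $s\to0$, we obtain a jointly Gaussian pair $(G,\zeta)$ with $\E[G(q)\zeta]=\kappa\|q\|^2$. This is the stated decomposition.

For continuity, let $\delta=\|q_1-q_2\|\in(0,1/2]$. The linear channels of strengths $sq_1$ and $sq_2$ can both be realized as degraded versions of the one of strength $s(q_1+\delta\mathrm{Id})$. In this coupling, Pythagoras' theorem and Lemma~\ref{lem:overlap} give
\[
\limsup_n\,n^{-2}\,\E\|\la xx\tp\ra_{t,sq_1}-\la xx\tp\ra_{t,sq_2}\|^2\le C\delta .
\]
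By the Gaussian Poincar\'e inequality, $\limsup_n\E(\xi_1-\xi_2)^2\le C\delta$, uniformly in $s$. Hence $\E(G(q_1)-G(q_2))^2\le C\|q_1-q_2\|$, and Dudley's criterion provides a continuous version.
\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
For the prior $P_0^{\otimes n}(\cdot\mid\Omega_n)$ and any $\lambda_n\to\lambda$,
\[
\E_\Omega\Phi(\lambda_n,0)=\E_\Omega\sup_\cK\cV_n(\lambda_n,\cdot)+o(\sqrt n).
\]
\end{proposition}

\begin{proof}
Fix $\epsilon,\delta>0$ and $0<s<\lambda/2$, and put $t=\lambda_n-s$. We will let $n\to\infty$, $s\to0$, $\delta\to0$ and $\epsilon\to0$, in this order. Constants $C$ do not depend on these parameters, while those implicit in $O(\cdot)$ and $o(\cdot)$ may depend on $\epsilon,\delta,s$.

\medskip\noindent\textbf{Step 0: choice of the phases.}
Let $r_1,\dots,r_N$ be a $\delta$-net of $\cK$, with $N\le C\delta^{-k^2}$. Write $\bar\Lambda(p)=n\cF_n(\lambda_n,p)$. Let $p_j=p_j(X)$ be the first point of $\cN$, in a fixed order, that maximizes $\bar\Lambda(p)-\sqrt{n/\delta}\,\|p-r_j\|$. On $\Omega_n$ the function $\bar\Lambda/n$ is uniformly $(\alpha/2)$-H\"older, by Lemma~\ref{lem:holder}. Hence
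\begin{equation}\label{eq:choice}
\bar\Lambda(p)-\bar\Lambda(p_j)\le\sqrt{n/\delta}\,\big(\|p-r_j\|-\|p_j-r_j\|\big)+O(1)\qquad\text{for all }p\in\cK .
\end{equation}
In particular $\|p_j-\pi p_j\|\to0$ uniformly on $\Omega_n$, and
\begin{equation}\label{eq:choice2}
\bar\Lambda(p)-\bar\Lambda(p_j)\le\sqrt{n/\delta}\,\big(2\delta-\|p-p_j\|\big)+O(1)\qquad\text{if }\|p-r_j\|\le\delta .
\end{equation}

The value of $(p_1,\dots,p_N)$ divides $\Omega_n$ into at most $n^d$ cells, with $d=d(\delta)$. Each cell is invariant under permutations of the rows. Revealing the cell changes the mutual information, and so $\E\Phi$, by at most $d\log n$. The cells of probability less than $n^{-d-1}$ contribute $O(1)$ to both sides of the proposition. In Steps 1 to 3 we fix one of the other cells $A$, and $\E$ and $\Phi$ refer to the prior $\mu=P_0^{\otimes n}(\cdot\mid A)$. The $p_j$ are then deterministic, and \eqref{eq:density} holds with $\log\Delta=O(\log n)$.

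Write $\sqrt{\lambda_n}\,Z=\sqrt t\,Z'+\sqrt s\,Z''$ with $Z',Z''$ independent. Let $\Theta_j=\Phi(t,sp_j)-\frac{ns}4\|p_j\|^2$, computed with the matrix noise $Z'$, and let $\bar\Theta_j=\E[\Theta_j\mid X,Z']$. By the Poincar\'e inequality,
\begin{equation}\label{eq:poincare}
\E|\Theta_j-\bar\Theta_j|+\E\big|\Phi(\lambda_n,0)-\E[\Phi(\lambda_n,0)\mid X,Z']\big|\le C\sqrt{ns}.
\end{equation}

\medskip\noindent\textbf{Step 1: the conditional mean of $\Theta_j$.}
Let $e_j=\frac n4\int_0^t\E\la\|R-p_j\|^2\ra_{u,(\lambda_n-u)p_j}\,du$. By \eqref{eq:guerra} and \eqref{eq:gibbs},
\begin{equation}\label{eq:meanlow}
\E\Theta_j\ge\E\bar\Lambda(p_j)+e_j .
\end{equation}
For $p\in\cK$ and $\bar p=(tp+sp_j)/\lambda_n$ we have
\[
\sum_i\bar\ell_{tp+sp_j}(X_i)-\frac n4\big(t\|p\|^2+s\|p_j\|^2\big)=\bar\Lambda(\bar p)-\frac{nst}{4\lambda_n}\|p-p_j\|^2 .
\]
Insert this, \eqref{eq:density} and \eqref{eq:choice} into \eqref{eq:upper}. Since $\Xi_n$ is centered given $X$, we obtain
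\[
\E[\Theta_j\mid X]\le\bar\Lambda(p_j)+\sqrt n\,\E[\mathcal E_n\mid X]+\chi+O(\log n),
\]
where
\[
\mathcal E_n=\sup_{p,p'\in\cK}\Big\{\Xi_n(a(tp,sp'))-\Xi_n(a(tp',sp'))+\frac{\|p-p'\|}{\sqrt\delta}-\frac{st\sqrt n}{4\lambda_n}\|p-p'\|^2\Big\}\ge0 .
\]
Together with \eqref{eq:meanlow}, this gives
\begin{equation}\label{eq:exact}
e_j+\E\big|\E[\Theta_j\mid X]-\bar\Lambda(p_j)\big|\le3\sqrt n\,\E\mathcal E_n+O(\log n).
\end{equation}

\medskip\noindent\textbf{Step 2: lower bound.}
Apply Lemma~\ref{lem:lower} with, as prior, the posterior given $\sqrt{t/(2n)}\,XX\tp+Z'$. With \eqref{eq:poincare}, we get
\begin{equation}\label{eq:low}
\E\big(\bar\Theta_j-\Phi(\lambda_n,0)\big)_+\le1+C\sqrt{ns}.
\end{equation}

\medskip\noindent\textbf{Step 3: upper bound.}
The sets $B_j=\{x:\|p(x)-r_j\|\le\delta\}$, with $p(x)$ as in \eqref{eq:polar}, cover the support of $\mu$. Let $\Phi^j$ be defined as $\Phi(\lambda_n,0)$, with the integral restricted to $B_j$. We bound $\E\log(e^{\Phi^j-\epsilon\sqrt n}+e^{\bar\Theta_j})$ by two applications of Lemma~\ref{lem:interp}.

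The first application is to $Z''$, with duration $s$, conditionally on $(X,Z')$. The configurations are the points of $B_j$, with matrix $xU(x)$ and label $p(x)$, and one extra point with matrix $0$, label $0$ and mass $e^{\bar\Theta_j}$. This replaces $Z''$ by a linear noise $z''$, at a cost $O(1)$. We then replace $\bar\Theta_j$ by $\Theta_j$ computed with this same $z''$, which costs $C\sqrt{ns}$ by \eqref{eq:poincare}.

The second application is to $Z'$, with duration $t$, conditionally on $(X,z'')$. The configurations are now the points of $B_j$ as before, and a disjoint copy of the support of $\mu$, with matrix $x$ and label $p_j$. On the first part the error term is $O(1)$ by \eqref{eq:polar}. Conditioned on the second part, the interpolating Gibbs measure is $\la\cdot\ra_{u,(\lambda_n-u)p_j}$. So the total error is at most $2e_j+O(1)$.

Both parts now contain only linear channels, with the same standard noise $(\sqrt t\,z'+\sqrt s\,z'')/\sqrt{\lambda_n}$. Put $g_n(p)=\Xi_n(a(\lambda_np,0))$ and $\Lambda=\bar\Lambda+\sqrt n\,g_n$. By \eqref{eq:rot} and \eqref{eq:density},
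\[
\E\log\big(e^{\Phi^j-\epsilon\sqrt n}+e^{\bar\Theta_j}\big)\le\E\max\Big\{\sup_{\|p-r_j\|\le\delta}\Lambda(p)-\epsilon\sqrt n,\ \Lambda(p_j)\Big\}+2e_j+C\sqrt{ns}+O(\log n).
\]
For a function $g$, let
\[
\Delta_\delta(g)=2\sqrt\delta+\sup_{p,p'}\big\{g(p)-g(p')-\|p-p'\|/\sqrt\delta\big\}.
\]
We have $\E\bar\Theta_j\ge\E\Lambda(p_j)$ by \eqref{eq:meanlow}. Subtracting this and using \eqref{eq:choice2}, we obtain
\begin{equation}\label{eq:up}
\E\big(\Phi^j-\bar\Theta_j-\epsilon\sqrt n\big)_+\le\sqrt n\,\E\big(\Delta_\delta(g_n)-\epsilon\big)_++2e_j+C\sqrt{ns}+O(\log n).
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
Since $\Phi(\lambda_n,0)\le\max_j\Phi^j+\log N$, the bounds \eqref{eq:exact}, \eqref{eq:low} and \eqref{eq:up} give, on each cell,
\[
\frac1{\sqrt n}\Big|\E\Phi(\lambda_n,0)-\E\max_j\big\{\bar\Lambda(p_j)+\sqrt n\,\xi_j\big\}\Big|
\le\epsilon+N\,\E\big(\Delta_\delta(g_n)-\epsilon\big)_++CN\big(\sqrt s+\E\mathcal E_n\big)+o(1),
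\]
where $\xi_j=n^{-1/2}(\bar\Theta_j-\E[\Theta_j\mid X])$.

Any sequence of the retained cells gives an admissible sequence of priors, and has a subsequence along which every $p_j$ converges to a point of $M$. The kernel $\Gamma_s$ is within $Cs$ of the covariance of $G$, and the maximum is Lipschitz. So by Lemma~\ref{lem:clt}, replacing $\xi_j$ by $G(\pi p_j)$ changes the left side by at most $C_N\sqrt s+o(1)$, uniformly over the cells, with $C_N$ independent of $s$. The maximum then becomes $\max_j\cV_n(\lambda_n,p_j)$. By \eqref{eq:choice2} and the inequality $\|\pi p-\pi p_j\|\le2\|p-p_j\|+o(1)$,
\[
0\le\sup_\cK\cV_n(\lambda_n,\cdot)-\max_j\cV_n(\lambda_n,p_j)\le\sqrt n\,\big(\Delta_{4\delta}(G)+o(1)\big).
\]

Now average over the cells. The error terms are nonnegative, so their averages are at most twice their expectations under $P_0^{\otimes n}$. Under this law, $\Xi_n$ is tight in $C(\mathcal A)$ and its norm is bounded in $L^2$. It follows that $\E\mathcal E_n\to0$, and that $\E(\Delta_\delta(g_n)-\epsilon)_+\to\E(\Delta_\delta(g)-\epsilon)_+$ for a Gaussian process $g$ with $\E(g(p)-g(p'))^2\le C\|p-p'\|^\alpha$. After letting $n\to\infty$ and $s\to0$, the normalized error is at most
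\[
\epsilon+2N\,\E\big(\Delta_\delta(g)-\epsilon\big)_++\E\Delta_{4\delta}(G).
\]
The last term vanishes with $\delta$, since $G$ is continuous. By Kolmogorov's criterion, $g$ has a H\"older seminorm $\mathcal H$ of some order $\beta\in(0,1)$ with all moments finite, and $\Delta_\delta(g)\le2\sqrt\delta+(\mathcal H\delta^{\beta/2})^{1/(1-\beta)}$. So $\E(\Delta_\delta(g)-\epsilon)_+$ decays faster than any power of $\delta$, and the middle term vanishes too. Finally let $\epsilon\to0$.
\end{proof}

\subsection{Removing the diagonal}

The mutual information between $X$ and the first observation in \eqref{eq:enriched} is $\frac{nt}4\E\|\rho_n\|^2-\E\Phi(t,0)$. Theorem~\ref{th:second} therefore follows from Proposition~\ref{prop:main} and the next lemma.

\begin{lemma}
Let $X$ have any law supported on $\{\|x\|^2\le Kn\}$. Let $Y$ be given by \eqref{eq:model}, and let $Y'_i=\sqrt{\lambda/(2n)}\,\|X_i\|^2+Z_{i,i}$. Then $I(X;Y'\mid Y)\le Cn^{2/5}\log n$ for large $n$, locally uniformly in $\lambda>0$.
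\end{lemma}

\begin{proof}
Round the entries of $X$ toward $0$ on the grid $n^{-2}\mathbb Z$, and call the result $\tilde X$. Let $m=\lfloor n^{2/5}\rfloor$. Repeat the following $m$ times: among the remaining rows of $\tilde X$, remove a basis of their span that has maximal volume (a barycentric spanner in the sense of \cite{AK}). Let $J$ be the set of removed indices and $Q=\sum_{j\in J}\tilde X_j\tilde X_j\tp$. By Cramer's rule, a row $i\notin J$ has coordinates in $[-1,1]$ in each of the $m$ bases. Hence
\begin{equation}\label{eq:spanner}
(v\cdot\tilde X_i)^2\le\frac km\,v\cdot Qv\qquad\text{for all }v\in\R^k\text{ and }i\notin J .
\end{equation}
The variable $\mathcal J=(J,(\tilde X_j)_{j\in J})$ has entropy at most $Cm\log n$.

We now estimate $\|X_i\|^2$ from $(Y,\mathcal J)$. For $i\in J$ put $\hat X_i=\tilde X_i$. Let $\Pi$ be the spectral projection of $Q$ onto the eigenvalues at least $n^{4/5}$, and let $Q^\dagger$ be the pseudo-inverse of $\Pi Q$. For $i\notin J$ put
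\[
\hat X_i=\sqrt{n/\lambda}\;Q^\dagger\sum_{j\in J}Y_{i,j}\tilde X_j=\Pi\tilde X_i+\zeta_i+O(1/n),
\]
where $Y_{i,j}=Y_{j,i}$. Given $X$, the vector $\zeta_i$ is centered Gaussian with covariance $\frac n\lambda Q^\dagger\preceq\lambda^{-1}n^{1/5}\,\mathrm{Id}$. By \eqref{eq:spanner}, $\|\tilde X_i-\Pi\tilde X_i\|^2\le Cn^{2/5}$, and so $\|\tilde X_i-\Pi\tilde X_i\|^4\le Cn^{2/5}\|X_i\|^2$. Consequently, for every $i$,
\[
\E\big[(\|X_i\|^2-\|\hat X_i\|^2)^2\mid X\big]\le Cn^{2/5}(1+\|X_i\|^2).
\]
The information carried by a Gaussian channel with unit noise is at most half the total variance of its input. Therefore
\[
I(X;Y'\mid Y)\le H(\mathcal J)+I(X;Y'\mid Y,\mathcal J)\le Cm\log n+\frac\lambda{4n}\sum_i\E\big(\|X_i\|^2-\|\hat X_i\|^2\big)^2\le Cn^{2/5}\log n .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ASS} M. Aizenman, R. Sims and S. L. Starr. Extended variational principle for the Sherrington--Kirkpatrick spin-glass model. \emph{Phys. Rev. B} 68, 2003.
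\bibitem{AK} B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. System Sci.} 74, 2008.
\bibitem{BDM} J. Barbier, M. Dia, N. Macris, F. Krzakala, T. Lesieur and L. Zdeborov\'a. Mutual information for symmetric rank-one matrix estimation: a proof of the replica formula. \emph{NeurIPS}, 2016.
\bibitem{BKR} J. Barbier, J. Ko and A. A. Rahman. A multiscale cavity method for sublinear-rank symmetric matrix factorization. arXiv:2403.07189.
\bibitem{BM} J. Barbier and N. Macris. The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference. \emph{Probab. Theory Related Fields} 174, 2019.
\bibitem{CI} H.-B. Chen and V. Issa. Differentiability and overlap concentration in optimal Bayesian inference. arXiv:2501.08786.
\bibitem{CMX} H.-B. Chen, J.-C. Mourrat and J. Xia. Statistical inference of finite-rank tensors. \emph{Ann. H. Lebesgue} 5, 2022.
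\bibitem{CDP} W.-K. Chen, P. Dey and D. Panchenko. Fluctuations of the free energy in the mixed $p$-spin models with external field. \emph{Probab. Theory Related Fields} 168, 2017.
\bibitem{Doney} R. A. Doney. Spitzer's condition and ladder variables in random walks. \emph{Probab. Theory Related Fields} 101, 1995.
\bibitem{EK} A. El Alaoui and F. Krzakala. Estimation in the spiked Wigner model: a short proof of the replica formula. \emph{IEEE ISIT}, 2018.
\bibitem{EKJ} A. El Alaoui, F. Krzakala and M. I. Jordan. Finite size corrections and likelihood ratio fluctuations in the spiked Wigner model. arXiv:1710.02903.
\bibitem{Esseen} C.-G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9, 1968.
\bibitem{Guerra} F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.} 233, 2003.
\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51, 2005.
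\bibitem{IK} G. Iacobelli and C. K\"ulske. Metastates in finite-type mean-field models: visibility, invisibility, and random restoration of symmetry. \emph{J. Stat. Phys.} 140, 2010.
\bibitem{KXZ} F. Krzakala, J. Xu and L. Zdeborov\'a. Mutual information in rank-one matrix estimation. \emph{IEEE ITW}, 2016.
\bibitem{LM} M. Lelarge and L. Miolane. Fundamental limits of symmetric low-rank matrix estimation. \emph{Probab. Theory Related Fields} 173, 2019. arXiv:1611.03888.
\bibitem{PP} M. Payar\'o and D. P. Palomar. Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. \emph{IEEE Trans. Inform. Theory} 55, 2009.
\bibitem{Reeves} G. Reeves. Information-theoretic limits for the matrix tensor product. \emph{IEEE J. Sel. Areas Inform. Theory} 1, 2020.
\bibitem{RPD} G. Reeves, H. D. Pfister and A. Dytso. Mutual information as a function of matrix SNR for linear Gaussian channels. \emph{IEEE ISIT}, 2018.
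\bibitem{vdVW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem{Zol} V. M. Zolotarev. \emph{One-dimensional Stable Distributions}. Amer. Math. Soc., 1986.
\end{thebibliography}
\end{document}
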